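\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\one}{\mathbf{1}}

\title{The Optimal Competitive Ratio of the Discounted Secretary Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the discounted secretary problem, $n$ candidates with adversarial values arrive in random order, and accepting a candidate of value $v$ in round $t$ pays $d_t v$. The factors $d_t$ are known and arbitrary. Babaioff, Dinitz, Gupta, Immorlica and Talwar (SODA 2009) showed that the optimal competitive ratio lies between $\Omega(\log n/\log\log n)$ and $O(\log n)$. We close this gap. For every $n$, the optimal ratio is exactly $1+H_{n-1}$, where $H_m$ is the $m$-th harmonic number.

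Combinatorial constraints add little to the cost of discounting. The same exact ratio holds for edge-weighted bipartite matching. For arbitrary matroids, accessed by independence queries on arrived candidates, the optimal ratio is $(1+o(1))\ln n$. All our algorithms run in polynomial time.
\end{abstract}

\section{Introduction}

A decision maker in the secretary problem inspects $n$ candidates in random order and must accept or reject each one on the spot. The classical solution rejects a constant fraction of them in order to learn what a good candidate looks like~\cite{Dynkin63,Ferguson89}. This is affordable because the reward does not depend on the time of acceptance.

In many applications it does. A vacant position costs money, an advertising slot loses value with time, and seasonal goods are worth more in some weeks than in others. Babaioff et al.~\cite{BDGIT09} model this by a known factor $d_t$ that multiplies the value accepted in round $t$. The factors need not be monotone. The rounds needed for learning may now be the valuable ones, and a constant competitive ratio is impossible. They gave an $O(\log n)$-competitive algorithm and a lower bound of $\Omega(\log n/\log\log n)$. To our knowledge, neither bound has been improved since.

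We determine the optimal ratio for every $n$. It is
\[
\rho_n \;=\; 1+H_{n-1}, \qquad\text{where } H_m=\sum_{i=1}^m \frac1i .
\]
The hyperbolic discount $d_t=1/t$ already forces a ratio of $H_n$. We then allow several candidates to be accepted. The ratio remains $\rho_n$ when candidates are matched to items, and it changes by at most a lower-order term under a matroid constraint.

\subsection{Related Literature}

Best-choice problems with a specific discount function go back to Rasmussen and Pliska~\cite{RP75}. The worst-case model and its benchmark are from~\cite{BDGIT09}. That paper also treats matroid extensions, and it gives a constant ratio when the expected optimum is known in advance. Kim and Perchet~\cite{KP26} study discounted prophet inequalities, where the value distribution is known.

Without discounts, Kesselheim et al.~\cite{KRTV13} obtained the optimal ratio $e$ for bipartite matching. They solve the offline problem on the arrived candidates and analyze the arrival order backwards. Lemma~\ref{lem:subsample} is their argument, applied to subsamples. Describing a stopping rule by a linear program follows Buchbinder, Jain and Singh~\cite{BJS14}.

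Singla~\cite{Singla26} recently proved the matroid secretary conjecture of~\cite{BIK07}, and Huang~\cite{Huang26} obtained the ratio $e$; see also~\cite{ABHHMS26}. Running any of these algorithms on a random class of rounds with similar discounts, as in~\cite{BDGIT09}, gives the ratio $O(\log n)$, but it loses a constant factor. Our matroid algorithm borrows Singla's idea of a reversible update, which is carried out only if it leaves earlier decisions unchanged.

The number $1+H_{n-1}$ also appears in a best-choice problem without discounts, in which the number of candidates is only known to be at most $n$. For that problem, Oveis Gharan and Vondr\'ak~\cite{OGV13} give a rule with success probability $1/(1+H_{n-1})$ and show that $1/H_n$ cannot be exceeded. Their rule is the one we use for non-increasing discounts in Corollary~\ref{cor:monotone}. Our lower bound uses uniform variables with an unknown scale, a prior familiar from the game of googol~\cite{Samuels81,Ferguson89,Gnedin94}.

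\subsection{Model}

A set $N$ of $n$ candidates arrives in uniformly random order $e_1,\dots,e_n$. We write $A_t=\{e_1,\dots,e_t\}$ and $[t]=\{1,\dots,t\}$. The algorithm knows $n$ and the discounts $d_1,\dots,d_n\ge0$. Values are non-negative, fixed before the order is drawn, and revealed on arrival. Decisions are immediate and final. Ties are broken by labels that are independent of the order. We consider three scenarios.

\begin{description}
\item[Single choice.] At most one candidate is accepted. Accepting $e_t$ pays $d_t\,v(e_t)$.
\item[Matching.] A set of items is known in advance, and candidate $e$ has a value $v(e,j)$ for each item $j$. Candidate $e_t$ may be assigned to one free item $j$, which pays $d_t\,v(e_t,j)$.
\item[Matroid.] Accepting $e_t$ pays $d_t\,v(e_t)$. The accepted set must be independent in a matroid on $N$. The algorithm may test the independence of sets of arrived candidates.
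\end{description}

Single choice is a special case of both other scenarios. Let $\ALG$ be the total reward of the algorithm, and let $\OPT$ be the largest feasible reward for the realized order. An algorithm is \emph{$\rho$-competitive for $d$} if $\Ex[\OPT]\le\rho\,\Ex[\ALG]$ on every instance with discounts $d$. Expectations are over the order and the coins of the algorithm. The \emph{optimal ratio} of a scenario is the infimum of all $\rho$ such that every $d$ admits a $\rho$-competitive algorithm.

\subsection{Results and Techniques}

\paragraph{Single Choice and Matching}
In each round, our algorithm draws a number $k$ and solves the undiscounted problem on the new candidate and $k-1$ random earlier ones. The distributions of $k$ form a \emph{schedule}. We bound both the reward and the optimum by linear functions of one concave sequence, the expected optimum of $k$ random candidates. If this sequence were known, dynamic programming would give the best schedule. The main step reads the inequalities of this dynamic program as upper bounds on the discounts, which yields the ratio $\rho_n$. The minimax theorem then removes the need to know the sequence (Theorem~\ref{thm:upper}).

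For the lower bound, values are high powers of uniform variables with an unknown scale. The largest value dominates the optimum, and a candidate that leads in round $t$ is the largest with probability about $t/n$. The discount $1/t$ cancels this gain in information (Theorem~\ref{thm:lower}).

\paragraph{Matroids}
We define an offline process that obtains the full value of a schedule on any matroid, but may select candidates from earlier rounds. The online algorithm runs this process on a fictitious arrival order and tries to swap the new candidate into the position that is about to be examined. The swap rarely fails if the schedule is rarely active. We show that such schedules lose only a lower-order term (Theorem~\ref{thm:matroid}). We do not determine the optimal lower-order term for matroids.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c||c|c}
 & Lower bound & Upper bound\\ \hline\hline
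Single choice & $1+H_{n-1}$ (Cor.~\ref{cor:exact}) & $1+H_{n-1}$ (Thm.~\ref{thm:upper})\\ \hline
Matching & $1+H_{n-1}$ (Cor.~\ref{cor:exact}) & $1+H_{n-1}$ (Thm.~\ref{thm:upper})\\ \hline
Matroid & $1+H_{n-1}$ (Cor.~\ref{cor:exact}) & $H_n+O(H_n^{2/3})$ (Thm.~\ref{thm:matroid})
\end{tabular}
\caption{Bounds on the optimal ratio for arbitrary discounts.}
\label{tab:results}
\end{table}

\subsection{Overview}

Table~\ref{tab:results} collects the results. Section~\ref{sec:single} begins with a benchmark that serves all three scenarios. It then proves the upper bound for single choice and matching, followed by the lower bound. Section~\ref{sec:matroid} treats matroids.

\section{Single Choice and Matching}\label{sec:single}

\subsection{Benchmark: Profiles and Schedules}

For $X\subseteq N$, let $W(X)$ be the optimal undiscounted value that can be obtained from the candidates in $X$. In all three scenarios, $W$ is monotone and submodular. For matroids it is the weighted rank function, and for matchings see~\cite{LLN06}. Define
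\[
\mu_k=\Ex[W(A_k)],\qquad \delta_k=\mu_k-\mu_{k-1},
\]
where $\mu_0=0$ and, by convention, $\delta_{n+1}=0$. For $1\le k<n$, submodularity gives
\[
\delta_{k+1}\le \Ex\big[W(A_{k+1}-e_1)-W(A_k-e_1)\big]=\delta_k .
\]
We call any sequence with $\mu_0=0$ and $\delta_1\ge\dots\ge\delta_n\ge0$ a \emph{profile}. In a profile, $\mu_k$ is non-decreasing, $\mu_k/k$ is non-increasing, and $k\delta_k\le\mu_k$. If $\mu_1=0$, the profile is identically zero.

Let $d_{(1)}\ge\dots\ge d_{(n)}$ be the sorted discounts, and let $T_k=d_{(1)}+\dots+d_{(k)}$. Our benchmark is
\begin{equation}\label{eq:U}
U(\mu)\;=\;\sum_{j=1}^n d_{(j)}\,\delta_j\;=\;\sum_{k=1}^n(\delta_k-\delta_{k+1})\,T_k .
\end{equation}

\begin{proposition}\label{prop:benchmark}
In all three scenarios, $\Ex[\OPT]\le U(\mu)$.
\end{proposition}

\begin{proof}
Write $d_t=\int_0^\infty\one[d_t>\lambda]\,d\lambda$. A feasible solution stays feasible when it is restricted to the rounds with $d_t>\lambda$. Hence
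\[
\OPT\le\int_0^\infty W(\{e_t: d_t>\lambda\})\,d\lambda .
\]
The set in the integrand is uniformly random among all sets of its size. The integrand therefore has expectation $\sum_j\delta_j\one[d_{(j)}>\lambda]$, and this integrates to $U(\mu)$.
\end{proof}

A \emph{schedule} is an array $p=(p_{t,k})_{1\le k\le t\le n}$ of non-negative numbers such that
\begin{equation}\label{eq:schedule}
\sum_{k=1}^t k\,p_{t,k}\;\le\; S_t:=1-\sum_{s<t}\sum_{k=1}^s p_{s,k}\qquad\text{for all } t\in[n].
\end{equation}
Let $y_{t,k}=k\,p_{t,k}/S_t$, and let $y_{t,k}=0$ if $S_t=0$. Then $y_t:=\sum_k y_{t,k}\le1$, and
\begin{equation}\label{eq:survival}
p_{t,k}=S_t\,\frac{y_{t,k}}{k},\qquad S_1=1,\qquad S_{t+1}=S_t\Big(1-\sum_k\frac{y_{t,k}}k\Big).
\end{equation}
Conversely, any numbers $y_{t,k}\ge0$ with $y_t\le1$ define a schedule through~\eqref{eq:survival}. The \emph{value} of an array $p$ on a profile $\mu$ is
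\[
\val(p,\mu)=\sum_{t,k}p_{t,k}\,d_t\,\mu_k .
\]
The next lemma allows us to treat the profile as known.

\begin{lemma}\label{lem:minimax}
Let $P$ be a polytope of arrays and let $\rho>0$. Suppose that for every profile $\mu$ some $p\in P$ satisfies $\rho\val(p,\mu)\ge U(\mu)$. Then a single $p\in P$ satisfies this for all profiles. The arrays $p\in P$ with this property are exactly those that satisfy
\begin{equation}\label{eq:LP}
\rho\sum_{t,k}p_{t,k}\,d_t\min\{k,\ell\}\;\ge\;T_\ell\qquad\text{for all }\ell\in[n].
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu^{\ell}$ be the profile with $\mu^\ell_k=\min\{k,\ell\}$, so that $U(\mu^\ell)=T_\ell$. Every profile is a non-negative combination $\mu=\sum_\ell(\delta_\ell-\delta_{\ell+1})\mu^\ell$, and both $\val$ and $U$ are linear in $\mu$. This proves the last statement.

The function $\rho\val(p,\mu)-U(\mu)$ is affine in each argument. By assumption, its maximum over $p\in P$ is non-negative for each $\mu$ in the convex hull of $\mu^1,\dots,\mu^n$. The minimax theorem gives a $p\in P$ that satisfies~\eqref{eq:LP}.
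\end{proof}

\subsection{Upper Bound}

For each $X\subseteq N$, fix a maximum-value matching $M(X)$ of $X$ to the set of all items, chosen independently of the arrival order. The \emph{Subsample algorithm} is given in Algorithm~\ref{alg:subsample}. With a single item, it accepts $e_t$ if $e_t$ beats $k-1$ random earlier candidates.

\begin{algorithm}[ht]
\caption{Subsample Algorithm}\label{alg:subsample}
\DontPrintSemicolon
\KwIn{A schedule $p$}
\For{$t=1$ \KwTo $n$}{
Draw $k\in[t]$ with probability $y_{t,k}$; with probability $1-y_t$, skip the round\;
Let $X$ consist of $e_t$ and a uniformly random $(k-1)$-subset of $A_{t-1}$\;
\lIf{$M(X)$ matches $e_t$ to an item $j$ that is still free}{assign $e_t$ to $j$}
}
\end{algorithm}

\begin{theorem}\label{thm:upper}
For every $d$ there is a schedule with which the Subsample algorithm is $(1+H_{n-1})$-competitive for single choice and for matching. The schedule can be computed by a linear program with $O(n^2)$ variables and constraints.
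\end{theorem}

The proof uses two lemmas. The first shows that the algorithm collects the value of its schedule.

\begin{lemma}\label{lem:subsample}
For every schedule $p$, the Subsample algorithm satisfies $\Ex[\ALG]\ge\val(p,\mu)$.
\end{lemma}

\begin{proof}
Say that round $t$ \emph{requests} item $j$ if it is not skipped and $M(X)$ matches $e_t$ to $j$. Given $A_t$ and $k$, the set $X$ is a uniform $k$-subset of $A_t$, and $e_t$ is uniform in $X$. This has two consequences. Given $A_t$, item $j$ is requested with probability at most $\sum_k y_{t,k}/k$. Given only $k$, the edge of $e_t$ in $M(X)$ has expected value $\mu_k/k$, where a missing edge counts as zero.

We claim that for every item $j$,
\begin{equation}\label{eq:free}
\Pr[\,j\text{ is free before round }t\mid A_{t-1}\,]\ge S_t .
\end{equation}
This is clear for $t=1$. Assume it for $t$, and condition on $A_t$ and $e_t$. Whether $j$ is free depends only on the order of $A_{t-1}$ and on earlier coins. The request depends only on the coins of round $t$. The two events are thus conditionally independent, and the first has probability at least $S_t$. Averaging over $e_t$ gives
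\[
\Pr[\,j\text{ is free after round }t\mid A_t\,]\ge S_t\Big(1-\sum_k\frac{y_{t,k}}k\Big)=S_{t+1},
\]
which proves~\eqref{eq:free}. By the same conditional independence, the expected reward in round $t$ is at least $d_tS_t\sum_k y_{t,k}\mu_k/k=\sum_k p_{t,k}d_t\mu_k$.
\end{proof}

The second lemma is the source of the exact constant.

\begin{lemma}\label{lem:key}
For every $d$ and every profile $\mu$, some schedule $p$ satisfies $(1+H_{n-1})\val(p,\mu)\ge U(\mu)$.
\end{lemma}

\begin{proof}
We may assume $\mu_1>0$. Define $V_n=0$ and
\[
V_{t-1}=\max\Big\{V_t,\ \max_{k\le t}\Big[\frac{d_t\mu_k}{k}+\Big(1-\frac1k\Big)V_t\Big]\Big\}.
\]
If the outer maximum is attained by $V_t$, set $y_t=0$. Otherwise set $y_{t,k}=1$ for one maximizing $k$. By~\eqref{eq:survival}, the resulting schedule has value $V:=V_0$.

Let $\varepsilon_t=V_{t-1}-V_t\ge0$, so that $\sum_t\varepsilon_t=V$. For every $k\le t$, the recursion gives
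\begin{equation}\label{eq:bellman}
d_t\mu_k\;\le\; kV_{t-1}-(k-1)V_t\;=\;V_{t-1}+(k-1)\varepsilon_t\;\le\; V+(k-1)\varepsilon_t .
\end{equation}
Fix $\ell\in[n]$ and use~\eqref{eq:bellman} with $k=\min\{t,\ell\}$. The quantity $\frac{k-1}{\mu_k}=\frac{k-1}{k}\cdot\frac k{\mu_k}$ is non-decreasing in $k$, so
\[
d_t\le\frac{V}{\mu_{\min\{t,\ell\}}}+\frac{\ell-1}{\mu_\ell}\,\varepsilon_t .
\]
Sum this over the $\ell$ rounds with the largest discounts. The $i$-th earliest of these rounds has index at least $i$. Therefore
\[
T_\ell\le V Z_\ell,\qquad\text{where}\quad Z_\ell=\sum_{i=1}^\ell\frac1{\mu_i}+\frac{\ell-1}{\mu_\ell}.
\]
Put $Z_0=0$. The coefficients $\delta_\ell-\delta_{\ell+1}$ in~\eqref{eq:U} are non-negative, so summation by parts yields
\begin{equation}\label{eq:parts}
U(\mu)\le V\sum_{\ell=1}^n(\delta_\ell-\delta_{\ell+1})Z_\ell=V\sum_{\ell=1}^n\delta_\ell\,(Z_\ell-Z_{\ell-1}).
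\end{equation}

The term for $\ell=1$ equals $1$. For $\ell\ge2$, let $\alpha=\delta_\ell/\mu_\ell\in[0,1/\ell]$. Then $\delta_\ell/\mu_{\ell-1}=\alpha/(1-\alpha)$, and
\begin{align*}
\delta_\ell\,(Z_\ell-Z_{\ell-1})
&=\delta_\ell\Big(\frac{\ell}{\mu_\ell}-\frac{\ell-2}{\mu_{\ell-1}}\Big)
=\frac{\alpha(2-\ell\alpha)}{1-\alpha}\\
&=\frac1{\ell-1}-\frac{(1-\ell\alpha)\,(1-(\ell-1)\alpha)}{(\ell-1)(1-\alpha)}
\;\le\;\frac1{\ell-1}.
\end{align*}
Hence the last sum in~\eqref{eq:parts} is at most $1+H_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The schedules form a polytope. By Lemmas~\ref{lem:key} and~\ref{lem:minimax}, the constraints~\eqref{eq:schedule} and~\eqref{eq:LP} with $\rho=\rho_n$ have a non-negative solution $p$. On every instance, Proposition~\ref{prop:benchmark} and Lemma~\ref{lem:subsample} give
\[
\Ex[\OPT]\le U(\mu)\le\rho_n\val(p,\mu)\le\rho_n\Ex[\ALG].\qedhere
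\]
\end{proof}

For non-increasing discounts the schedule can be given explicitly, and it does not depend on $d$.

\begin{corollary}\label{cor:monotone}
Let $p_{t,t}=1/(t\rho_n)$, and let $p_{t,k}=0$ for $k<t$. With this schedule, the Subsample algorithm is $\rho_n$-competitive for all non-increasing $d$ simultaneously.
\end{corollary}

\begin{proof}
Condition~\eqref{eq:schedule} reads $1\le\rho_n-H_{t-1}$, which holds for $t\le n$. Since $d_t=d_{(t)}$, we have $\rho_n\val(p,\mu)=\sum_t d_t\mu_t/t\ge\sum_t d_t\delta_t=U(\mu)$.
\end{proof}

\subsection{Lower Bound}

The following bound holds for all randomized algorithms, including those that use the numerical values.

\begin{theorem}\label{thm:lower}
Suppose that $d_t\le1/t$ for all $t<n$ and that $d_n\le1$. If a single-choice algorithm is $\rho$-competitive for $d$, then $\rho\ge\sum_{t=1}^n d_t$.
\end{theorem}

We use a random instance with parameters $c\ge1$ and $B>L>1$. Draw a scale $\theta\in[1,B]$ with density $1/(\theta\ln B)$. Independently, give each candidate its own uniform number $u\in[0,1]$ and the value $(\theta u)^c$. Let $u_t$ be the number of $e_t$. Then $u_1,\dots,u_n$ are independent and uniform, and they are independent of $\theta$ and of the order of the labels. We may therefore count the labels among the coins of the algorithm. In round $t$, the algorithm learns only $x_t=\theta u_t$.

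\begin{lemma}\label{lem:lowerOPT}
$\displaystyle \Ex[\OPT/\theta^c]\ge\frac1{c+1}\Big(\sum_{t}d_t-\frac{n(n-1)}{c+2}\Big)$.
\end{lemma}

\begin{proof}
Non-negative numbers satisfy $\max_t z_t\ge\sum_t z_t-\sum_{s<t}\min\{z_s,z_t\}$. Apply this to $z_t=d_tu_t^c$. We have $\Ex[z_t]=d_t/(c+1)$. Since all discounts are at most $1$,
\[
\Ex[\min\{z_s,z_t\}]\le\Ex[\min\{u_s,u_t\}^c]=\frac{2}{(c+1)(c+2)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lowerALG}
Every algorithm satisfies $\displaystyle \Ex[\ALG/\theta^c]\le\frac1{(c+1)(1-1/L)}+\frac{\ln L}{\ln B}$.
\end{lemma}

\begin{proof}
Let $K=1/((c+1)(1-1/L))$. Let $\mathcal F_t$ be generated by $x_1,\dots,x_t$ and the coins, and put $m_t=\max\{1,x_1,\dots,x_t\}$. Given $\mathcal F_t$, the scale has density proportional to $\theta^{-t-1}$ on $[m_t,B]$. Moreover, $u_t\le m_t/\theta$. If $m_t\le B/L$, it follows that
\[
\Ex[u_t^c\mid\mathcal F_t]
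\le\frac{\int_{m_t}^\infty (m_t/\theta)^c\,\theta^{-t-1}\,d\theta}{\int_{m_t}^{Lm_t}\theta^{-t-1}\,d\theta}
=\frac{t}{(t+c)(1-L^{-t})}\le tK .
\]

For $t<n$, let $E_t$ be the event that the algorithm accepts in round $t$ and $m_t\le B/L$. This event belongs to $\mathcal F_t$, and $td_t\le1$. So $E_t$ contributes at most $K\Pr[E_t]$ to $\Ex[\ALG/\theta^c]$.

Let $E_n$ be the event that no candidate is accepted before round $n$. It is independent of $u_n$, so it contributes at most $\Pr[E_n]/(c+1)\le K\Pr[E_n]$. The events $E_1,\dots,E_n$ are disjoint, and together they contribute at most $K$.

Outside these events, some $m_t$ exceeds $B/L$, and hence $\theta>B/L$. This has probability $\ln L/\ln B$, and $\ALG/\theta^c\le1$ always.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply the competitive guarantee conditionally on $\theta$ and the values of all candidates. Dividing by $\theta^c$ and averaging gives $\Ex[\OPT/\theta^c]\le\rho\,\Ex[\ALG/\theta^c]$. Insert Lemmas~\ref{lem:lowerOPT} and~\ref{lem:lowerALG} and let $B\to\infty$. We obtain
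\[
\rho\ge\Big(1-\frac1L\Big)\Big(\sum_t d_t-\frac{n(n-1)}{c+2}\Big).
\]
Now let $L\to\infty$ and $c\to\infty$.
\end{proof}

\begin{corollary}\label{cor:exact}
For every $n$, the optimal ratio is exactly $1+H_{n-1}$ for single choice and for matching. For matroids it is at least $1+H_{n-1}$. For the discount $d_t=1/t$, no algorithm in any of the three scenarios has a ratio below $H_n$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:lower} with $d_t=1/t$ for $t<n$, once with $d_n=1$ and once with $d_n=1/n$. The upper bound is Theorem~\ref{thm:upper}.
\end{proof}

\section{Matroid Constraints}\label{sec:matroid}

Let $r$ be the rank function, and write $r(X\mid G)=r(X\cup G)-r(G)$. Order the candidates by decreasing value. For $X,G\subseteq N$, let $\Gr(X\mid G)$ consist of those $x\in X$ that are not spanned by $G$ together with the elements of $X$ preceding $x$. This is the greedy basis of $X$ after contracting $G$, so it has size $r(X\mid G)$. We use three standard facts.

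\begin{enumerate}
\item[(G1)] $\Gr(X\mid G)\subseteq\Gr(X\mid\emptyset)$, and the latter set has value $W(X)$.
\item[(G2)] $v(\Gr(X\mid G))=\int_0^\infty r(\{x\in X:v(x)>\lambda\}\mid G)\,d\lambda$.
\item[(G3)] For $x\notin Y$, the set $\Gr(Y+x\mid G)\cap Y$ arises from $\Gr(Y\mid G)$ by deleting at most one element.
\end{enumerate}

Fix a schedule. The \emph{coins} of different rounds are independent. With probability $1-y_t$, round $t$ is \emph{idle}. With probability $y_{t,k}$, it draws a uniform $k$-subset $I_t\subseteq[t]$ of positions and a uniform position $i_t\in I_t$.

Given the coins and an ordering $\sigma:[n]\to N$, the \emph{reference process} starts with $G_0(\sigma)=\emptyset$ and sets
\[
G_t(\sigma)=\begin{cases}
G_{t-1}(\sigma)+\sigma(i_t)&\text{if round $t$ is not idle and }\sigma(i_t)\in\Gr\big(\sigma(I_t)\mid G_{t-1}(\sigma)\big),\\
G_{t-1}(\sigma)&\text{otherwise.}
\end{cases}
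\]
The set $G_t(\sigma)$ is independent. It depends only on $\sigma(1),\dots,\sigma(t)$ and the coins of the first $t$ rounds.

The reference process may select a candidate that has already left. The \emph{Swap algorithm} (Algorithm~\ref{alg:swap}) therefore keeps its own ordering of the arrived candidates and tries to move $e_t$ to position $i_t$.

\begin{algorithm}[ht]
\caption{Swap Algorithm}\label{alg:swap}
\DontPrintSemicolon
\KwIn{A schedule $p$}
\For{$t=1$ \KwTo $n$}{
Set $\sigma(t)\leftarrow e_t$ and draw the coins of round $t$\;
\If{round $t$ is not idle}{
Let $\sigma'$ be $\sigma$ with positions $i_t$ and $t$ exchanged\;
\If{$G_s(\sigma')=G_s(\sigma)$ for all $s<t$}{
$\sigma\leftarrow\sigma'$\;
\lIf{$G_t(\sigma)\ne G_{t-1}(\sigma)$}{accept $e_t$}
}}}
\end{algorithm}

We call the comparison of the sets $G_s(\sigma')$ and $G_s(\sigma)$ the \emph{test} of round $t$.

\begin{theorem}\label{thm:matroid}
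For every $d$ there is a schedule, computable by a linear program of polynomial size, with which the Swap algorithm is $(H_n+101H_n^{2/3})$-competitive on every matroid. Hence the optimal ratio in the matroid scenario is $(1+o(1))\ln n$.
\end{theorem}

We first analyze the reference process on a fixed ordering. The next two lemmas bound the rank it uses up and its sensitivity to a swap.

\begin{lemma}\label{lem:rank}
For fixed $\sigma$ and $X\subseteq N$, we have $\Ex\big[v(\Gr(X\mid G_{t-1}(\sigma)))\big]\ge S_t\,W(X)$.
\end{lemma}

\begin{proof}
By (G1) and (G2), it suffices to show $\Ex[r(Y\mid G_{t-1}(\sigma))]\ge S_t\,r(Y)$ for each fixed $Y\subseteq N$.

Consider a round $s$ that is not idle. Condition on $G=G_{s-1}(\sigma)$ and on $I_s$, and let $k=|I_s|$. At most one element is added, and each element of $\Gr(\sigma(I_s)\mid G)$ is added with probability $1/k$. Adding such an element lowers $r(Y\mid G)$ by one if it is spanned by $Y\cup G$, and otherwise leaves it unchanged. The set $\Gr(\sigma(I_s)\mid G)$ is independent after contracting $G$, so at most $r(Y\mid G)$ of its elements are spanned by $Y\cup G$. Thus
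\[
\Ex\big[r(Y\mid G_s(\sigma))\big]\ge\Big(1-\sum_k\frac{y_{s,k}}k\Big)\,\Ex\big[r(Y\mid G_{s-1}(\sigma))\big].
\]
The claim follows from~\eqref{eq:survival}.
\end{proof}

\begin{lemma}\label{lem:test}
Fix $\sigma$ and positions $i\le t$, and let $\sigma'$ be $\sigma$ with these positions exchanged. Then
\[
\Pr\big[G_s(\sigma)\ne G_s(\sigma')\text{ for some }s<t\big]\le\sum_{s=i}^{t-1}\frac{3y_s}s .
\]
\end{lemma}

\begin{proof}
Let $s<t$, and condition on earlier coins for which $G_{s-1}(\sigma)=G_{s-1}(\sigma')=G$. The two orderings agree on $[s]\setminus\{i\}$. So the processes can separate in round $s$ only if $i\in I_s$. This requires $s\ge i$, and given $|I_s|=k$ it then has probability $k/s$.

Suppose $i\in I_s$, and let $Y=\sigma(I_s-i)=\sigma'(I_s-i)$. By (G3), the sets $\Gr(Y+\sigma(i)\mid G)$ and $\Gr(Y+\sigma'(i)\mid G)$ disagree on at most two elements of $Y$. The processes separate only if $i_s$ equals $i$ or the position of one of these elements. This has probability at most $3/k$.

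The first separation thus occurs in round $s$ with probability at most $\sum_k y_{s,k}\cdot\frac ks\cdot\frac3k=3y_s/s$.
\end{proof}

We can now transfer the guarantee of the reference process to the online algorithm.

\begin{lemma}\label{lem:swap}
The Swap algorithm accepts an independent set. If $y_t\le\beta$ and $S_t\ge\eta>0$ for all $t\in[n]$, then
\[
\Ex[\ALG]\ge\Big(1-\frac{3\beta}{\eta}\Big)\val(p,\mu).
\]
\end{lemma}

\begin{proof}
A candidate accepted in round $t$ belongs to $G_t(\sigma)$. Later swaps are performed only if they preserve this set. All accepted candidates therefore lie in the final set $G_n(\sigma)$, which is independent.

For the analysis, complete the ordering of the algorithm by the future arrivals in their true positions. Let $\sigma_t$ be the result after round $t$, so $\sigma_0$ is the arrival order. Fix all coins. The test of round $t$ is symmetric in $\sigma$ and $\sigma'$, so the map $\sigma_{t-1}\mapsto\sigma_t$ is an involution on the set of orderings. Hence $\sigma_0\mapsto\sigma_t$ is a bijection for every outcome of the coins. It follows that \emph{$\sigma_t$ is uniform and independent of all coins}.

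Condition on round $t$ drawing the size $k$. Write $x=\sigma_t(i_t)$ and $X=\sigma_t(I_t)$, and let $F$ be the event that the test fails. By symmetry of the test, $F$ is the event of Lemma~\ref{lem:test} for $\sigma=\sigma_t$ and $i=i_t$. If the test passes, then $x=e_t$. By (G1), the value accepted in round $t$ is at least
\begin{equation}\label{eq:two}
v(x)\,\one\big[x\in\Gr(X\mid G_{t-1}(\sigma_t))\big]\;-\;v(x)\,\one\big[x\in\Gr(X\mid\emptyset)\big]\,\one[F].
\end{equation}

For the first term, condition on $\sigma_t$ and $I_t$. The earlier coins keep their distribution, and $x$ is uniform in $X$ and independent of them. By Lemma~\ref{lem:rank}, the conditional expectation is at least $S_tW(X)/k$. So the first term has expectation at least $S_t\mu_k/k$.

For the second term, condition on $\sigma_t$, $I_t$ and $i_t$. Lemma~\ref{lem:test} bounds the probability of $F$ by a function of $i_t$ alone. For fixed $I_t$ and $i_t$, the average of $v(x)\one[x\in\Gr(X\mid\emptyset)]$ over $\sigma_t$ is $\mu_k/k$. Finally, $i_t$ is uniform in $[t]$. So the second term has expectation at most
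\[
\frac{\mu_k}k\cdot\frac1t\sum_{i=1}^t\sum_{s=i}^{t-1}\frac{3y_s}s=\frac{\mu_k}k\cdot\frac3t\sum_{s<t}y_s\le3\beta\,\frac{\mu_k}k .
\]

Thus~\eqref{eq:two} has expectation at least $(S_t-3\beta)\mu_k/k\ge(1-3\beta/\eta)S_t\mu_k/k$. Multiply by $d_ty_{t,k}$, sum over $t$ and $k$, and use~\eqref{eq:survival}.
\end{proof}

It remains to find a good schedule with $\beta$ much smaller than $\eta$. The schedule of Lemma~\ref{lem:key} may have $y_t=1$, so we need a different construction.

\begin{lemma}\label{lem:light}
For every $d$ there is a non-negative array $q=(q_{t,k})_{1\le k\le t\le n}$ such that
\begin{equation}\label{eq:light}
\sum_k k\,q_{t,k}\le8\quad\text{for all }t,\qquad\qquad\sum_{t,k}q_{t,k}\le H_n,
\end{equation}
and $\val(q,\mu)\ge U(\mu)$ for every profile $\mu$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:minimax}, it suffices to treat a single profile with $\mu_1>0$. Let $t\mapsto j(t)$ be a permutation of $[n]$ with $d_t=d_{(j(t))}$. For $j\in[n]$, let $K_j$ be the largest $k\in[n]$ with $k\delta_j\le8\mu_k$. We have $K_j\ge j$ because $j\delta_j\le\mu_j$. Since $\mu_k/k$ is non-increasing, the inequality $k\delta_j\le8\mu_k$ holds for all $k\le K_j$.

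For round $t$, let $j=j(t)$ and $k=\min\{t,K_j\}$. Set $q_{t,k}=\delta_j/\mu_k$, and set the other entries of this round to zero. Then $\val(q,\mu)=U(\mu)$, and the first constraint in~\eqref{eq:light} holds. Let $J=\{j:K_j<n\}$. Both $\delta_i$ and $1/\mu_i$ are non-increasing, so the rearrangement inequality gives
\begin{equation}\label{eq:mass}
\sum_{t,k}q_{t,k}\le\sum_{t}\frac{\delta_{j(t)}}{\mu_t}+Q\le\sum_{i=1}^n\frac{\delta_i}{\mu_i}+Q,
\qquad\text{where}\quad Q=\sum_{j\in J}\frac{\delta_j}{\mu_{K_j}}.
\end{equation}

We charge $Q$ to the gaps $\gamma_i=1/i-\delta_i/\mu_i\ge0$. With $g_i=\mu_i/i$, we have for $i\ge2$
\[
\gamma_i=\Big(1-\frac1i\Big)\Big(\frac{g_{i-1}}{g_i}-1\Big)\ge\frac12\ln\frac{g_{i-1}}{g_i}.
\]
For $j\in J$, the maximality of $K_j$ gives $g_{K_j+1}<\delta_j/8\le g_j/8$. Hence $\sum_{i=j+1}^{K_j+1}\gamma_i\ge\frac12\ln8>1$. It follows that
\[
Q\le\sum_{j\in J}\frac{\delta_j}{\mu_{K_j}}\sum_{i=j+1}^{K_j+1}\gamma_i
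\le\sum_{i=2}^n\gamma_i\sum_{j<i}\frac{\delta_j}{\mu_{i-1}}=\sum_{i=2}^n\gamma_i ,
\]
where the second inequality uses $\mu_{K_j}\ge\mu_{i-1}$ for $i\le K_j+1$. Together with~\eqref{eq:mass}, this gives $\sum_{t,k}q_{t,k}\le H_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Compute an array $q$ as in Lemma~\ref{lem:light} from the constraints~\eqref{eq:light} and~\eqref{eq:LP} with $\rho=1$. Write $H=H_n\ge1$, and set $z=50H^{2/3}$ and $p=q/(H+z)$. Then
\[
S_t\ge\eta:=\frac z{H+z}\qquad\text{and}\qquad\sum_k k\,p_{t,k}\le\frac8{H+z}\le\eta .
\]
So $p$ is a schedule, and $y_t\le\beta:=8/z$. Since $H+z\le51H$,
\[
\frac{3\beta}\eta=\frac{24(H+z)}{z^2}\le\frac12H^{-1/3}.
\]
We combine Lemma~\ref{lem:swap} with $\Ex[\OPT]\le U(\mu)\le(H+z)\val(p,\mu)$. As $1/(1-a)\le1+2a$ for $0\le a\le\frac12$, the competitive ratio is at most
\[
(H+50H^{2/3})(1+H^{-1/3})\le H+101H^{2/3}.
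\]
Each round runs $O(n)$ greedy computations on arrived candidates, so the algorithm makes $O(n^3)$ independence queries. The last statement of the theorem follows from Corollary~\ref{cor:exact}.
\end{proof}

\end{document}
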